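\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\forb}{forb}
\DeclareMathOperator{\var}{var}
\newcommand{\ort}{\perp\!\!\!\perp}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gb}{\mathcal{G}^{\mathrm{b}}}
\newcommand{\Gs}{\mathcal{G}^{*}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ab}{\overline{\mathbf{A}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ab}{\overline{\mathbf{a}}}
\newcommand{\bB}{\mathbf{B}}
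\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Ol}{\mathbf{O}^{\circ}}
\newcommand{\Os}{\mathbf{O}^{*}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\title{A complete criterion for comparing adjustment sets\\ in non-parametric causal graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotnitzky and Smucler gave a graphical condition under which one adjustment set yields a non-parametric estimator at least as precise as another, for every law compatible with a causal graph. Their condition is sufficient but not necessary. We give a necessary and sufficient one, consisting of two d-separations. When it fails, the ratio of the asymptotic variances is unbounded. For graphs with hidden variables, we construct in polynomial time a set that is optimal whenever an optimal observable set exists. We characterize the graphs in which one exists, and prove that recognizing them is coNP-complete. For time dependent adjustment there is again a canonical candidate. With two treatments, an optimal set exists if and only if a single d-separation holds. With any number of treatments, we characterize existence in graphs whose vertices are all ancestors of a treatment or of the outcome, and show that three treatments already make the problem coNP-complete.
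\end{abstract}

\section{Introduction}

A causal directed acyclic graph (DAG) often admits many adjustment sets for the effect of a treatment on an outcome. They all give consistent estimators, but not equally precise ones. Say that one set \emph{dominates} another if the asymptotic variance of its estimator is no larger under every law compatible with the graph, and call a set \emph{optimal} if it dominates all others. Extending work of \citet{km} and \citet{kc}, \citet{hpm} found two d-separations that imply dominance for least squares estimators in linear models. \citet{rs} proved that they also imply dominance for non-parametric estimators in non-parametric models. They deduced that a time independent optimal set exists when all variables are observed and some adjustment set exists. They showed by example that optimal sets can fail to exist with hidden variables or with time dependent adjustment, and asked for which graphs they do exist.

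Our first contribution, in Section \ref{sec:compare}, is to replace their comparison theorem with an equivalence. Dominance is characterized by two d-separations in which each conditioning set is cut down to suitable ancestors. The result covers every DAG, point and joint interventions, and every contrast of interventional means.

Our second contribution concerns hidden variables. \citet{ssr} proved that an optimal observable set exists if all observed variables are ancestors of the treatment, the outcome or the covariates used by the treatment rule. They left the general characterization open. \citet{runge} characterized existence, for one treatment, when sets are ranked by a difference of conditional mutual informations, and verified that this is the variance ranking for least squares in Gaussian linear models. As \citet[Section 10]{okubo} notes, that result does not by itself apply to the non-parametric variance. In Section \ref{sec:latent} we solve the non-parametric problem. Like Runge's, our criterion involves paths of colliders that start at the outcome, of which there may be exponentially many. We show that no criterion can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

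Our third contribution concerns time dependent adjustment. \citet{adenyo} obtained optimal sets by changing the class of estimators, so that a covariate used at one time may be dropped later. In Section \ref{sec:time} we keep the nested adjustment sets of Rotnitzky and Smucler and ask when one of them is optimal. We answer this for all DAGs with two treatments. For more treatments we answer it for DAGs without vertices that are irrelevant to both the treatments and the outcome. An example shows that our criterion needs this restriction.

Section \ref{sec:back} fixes notation and recalls the results we use. Section \ref{sec:results} states the theorems, and Section \ref{sec:disc} lists what remains open. The proofs are in the Appendix.

\section{Background}\label{sec:back}

\subsection{Definitions and notation}

Let $\cG$ be a DAG with vertex set $\bV$. We write $\pa$, $\an$ and $\de$ for parents, ancestors and descendants. Each vertex is its own ancestor and descendant. The model $\mathcal{M}(\cG)$ consists of the laws with the local Markov property. The treatments $\A=(A_0,\dots,A_p)$ are topologically ordered, and each takes finitely many values, at least two. The outcome $Y\notin\A$ is a real-valued descendant of $\A$. The state spaces of the other variables are unrestricted. We consider only laws under which $E Y^2<\infty$ and the propensity scores that appear are bounded away from zero.

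The \emph{family} of a vertex consists of the vertex and its parents. The \emph{moral graph} joins two vertices if they lie in the family of some vertex $z$. We call such a $z$ a \emph{host} of the edge. For either endpoint of the edge, a host is that endpoint or one of its children. A path \emph{avoids} a set if none of its vertices, endpoints included, is in the set. A \emph{walk} is a path that may repeat vertices.

We write $\bX\ort_\cG\bU\mid\bZ$ for d-separation and use two standard descriptions of it \citep{lauritzen,koster}. First, it holds if and only if $\bZ$ separates $\bX$ from $\bU$ in the moral graph of $\an(\bX\cup\bU\cup\bZ)$. Second, it holds if and only if no walk from $\bX$ to $\bU$ is \emph{open}, meaning that all its colliders and none of its non-colliders are in $\bZ$. It satisfies composition, weak union and contraction, and it is unaffected by deleting edges out of $\bZ$.

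\subsection{Adjustment sets}

Let $\cn$ be the set of non-treatment vertices on directed paths from $\A$ to $Y$ that meet $\A$ only at the start. Let $\forb=\A\cup\de(\cn)$, and let $\Gb$ be $\cG$ without the edges from $\A$ to $\cn$. A set $\bZ$ is a (time independent) adjustment set if and only if $\bZ\cap\forb=\emptyset$ and $\A\ort_{\Gb}Y\mid\bZ$ \citep{svr,ptkm,zlt}. Put
\[
\bK(\bZ)=\an(\A\cup\{Y\}\cup\bZ),\qquad \cH[\bZ]=\text{the moral graph of the subgraph of $\Gb$ induced by }\bK(\bZ).
\]
Thus a set $\bZ$ disjoint from $\forb$ is an adjustment set if and only if it separates $\A$ from $Y$ in $\cH[\bZ]$. In that case $\bZ\cap\bK(\bX)$ is also an adjustment set for any $\bX$, because $\cH[\bZ\cap\bK(\bX)]$ is a subgraph of $\cH[\bZ]$ contained in $\bK(\bX)$.

\subsection{Non-parametric estimation}

Let $\Delta=\sum_\ba c_\ba E(Y_\ba)$ be a contrast of interventional means. Write $\pi_\ba(\bZ)=P(\A=\ba\mid\bZ)$ and $b_\ba(\bZ)=E(Y\mid\A=\ba,\bZ)$. Regular, asymptotically linear non-parametric estimators that adjust for $\bZ$ have asymptotic variance
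\begin{equation}\label{eq:var}
\sigma^2_{\Delta,\bZ}(P)=\sum_\ba c_\ba^2\,E\left\{\frac{\var(Y\mid\A=\ba,\bZ)}{\pi_\ba(\bZ)}\right\}+\var\Big\{\sum_\ba c_\ba b_\ba(\bZ)\Big\}.
\end{equation}
Theorem 1 of \citet{rs} states that if adjustment sets $\bG$ and $\bB$ satisfy
\begin{equation}\label{eq:rs}
\A\ort_\cG \bG\setminus\bB\mid\bB\qquad\text{and}\qquad Y\ort_\cG\bB\setminus\bG\mid\bG,\A,
\end{equation}
then $\sigma^2_{\Delta,\bG}(P)\le\sigma^2_{\Delta,\bB}(P)$ for all $\Delta$ and all $P\in\mathcal{M}(\cG)$. We cite that paper with the numbering of its 2019 arXiv version.

\section{Comparison of adjustment sets}\label{sec:results}

\subsection{Time independent adjustment sets}\label{sec:compare}

\begin{theorem}[Sound and complete comparison]\label{thm:compare}
Let $\bG$ and $\bB$ be adjustment sets, and let $\Delta$ be any contrast whose coefficients are not all zero. The following are equivalent.
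\begin{enumerate}
\item $\sigma^2_{\Delta,\bG}(P)\le\sigma^2_{\Delta,\bB}(P)$ for all $P\in\mathcal{M}(\cG)$.
\item For some $M<\infty$, $\sigma^2_{\Delta,\bG}(P)\le M\sigma^2_{\Delta,\bB}(P)$ for all finitely supported $P\in\mathcal{M}(\cG)$.
\item Both of the following hold:
\begin{align}
\A&\ort_\cG\bG\setminus\bB\mid\bB\cap\bK(\bG),\label{eq:c1}\\
Y&\ort_\cG\bB\setminus\bG\mid\bG\cap\bK(\bB),\,\A.\label{eq:c2}
\end{align}
\item There is an adjustment set $\bC$ with $\bG\cap\bB\subset\bC\subset\bG\cup\bB$ such that the pairs $(\bG,\bC)$ and $(\bC,\bB)$ both satisfy \eqref{eq:rs}.
\end{enumerate}
\end{theorem}

In particular, dominance does not depend on the contrast, and we denote it by $\bG\preceq\bB$. Part 4 says that two applications of \eqref{eq:rs} detect every instance of it. Part 2 says that when $\bG\not\preceq\bB$, the graph places no bound on the loss from using $\bG$.

\begin{example}\label{ex:one}
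Write $V\leftrightarrow W$ for an additional parentless vertex whose only children are $V$ and $W$. Consider the DAG with $A\to Y$ and $A\leftrightarrow Z_1\leftrightarrow Z_2\leftrightarrow Y$; compare Example D of \citet{runge}. For $\bG=\{Z_2\}$ and $\bB=\{Z_1\}$, both conditions in \eqref{eq:rs} fail. Conditions \eqref{eq:c1} and \eqref{eq:c2} read $A\ort_\cG Z_2$ and $Y\ort_\cG Z_1\mid A$, and both hold. So $\bG\preceq\bB$.
\end{example}

\subsection{Graphs with latent variables}\label{sec:latent}

Let $\bN\supset\A\cup\{Y\}$ be the observed vertices, and let $\bL\subset\bN$ be a possibly empty set of covariates that must be adjusted for. Let $\cZ$ be the class of adjustment sets $\bZ$ with $\bL\subset\bZ\subset\bN$. Assume that $\cZ$ is not empty, and put $\bR=\bN\setminus\forb$.

Call $\bX\subset\bR$ \emph{extendable} if it is contained in a member of $\cZ$. This holds if and only if $\bR\cap\bK(\bX\cup\bL)\in\cZ$ \citep{zlt}. Indeed, if $\bX\subset\bZ\in\cZ$, then $\bZ\cap\bK(\bX\cup\bL)$ separates $\A$ from $Y$ in $\cH[\bX\cup\bL]$, and so does any larger set.

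Following \citet{ssr}, let $\Ol$ consist of $\bL$ and the vertices of $\bR$ that are joined to $Y$ in $\cH[\bL]$ by a path with no interior vertex in $\bR$. Define
\[
\Os=\Ol\cup\{V\in\bR\setminus\Ol:\ \A\ort_\cG V\mid\Ol\}.
\]
This set can be computed in polynomial time.

\begin{theorem}\label{thm:latent}
\leavevmode
\begin{enumerate}
\item $\Os\in\cZ$. If $\bG\in\cZ$ and $\bG\preceq\Os$, then $\bG\subset\Os$ and $\Os\preceq\bG$. Hence $\cZ$ has an optimal member if and only if $\Os$ is optimal, and $\Os$ is then the largest one.
\item $\cZ$ has no optimal member if and only if $\Gb$ contains a walk from $Y$ to a vertex of $\bR\setminus\Os$ such that its colliders are in $\Os$, its interior non-colliders are outside $\bR$, and its vertices in $\bR$ form an extendable set.
\item Deciding whether $\cZ$ has an optimal member is coNP-complete, even for one treatment and $\bL=\emptyset$.
\end{enumerate}
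\end{theorem}

This solves Problem 6 in the Discussion of \citet{rs}. Although optimality is hard to certify, the choice of set is easy: $\Os$ is never strictly dominated, and it is optimal whenever any set is.

\begin{example}
In Example \ref{ex:one}, with the additional vertices hidden, $\Os=\{Z_2\}$. Any walk as in part 2 would contain $Z_1$ and $Z_2$, and $\{Z_1,Z_2\}$ is not extendable. So $\Os$ is optimal. In Example 4 of \citet{rs} the edges are $Z_1\to A\to Y$ and $Z_1\to Z_2\leftrightarrow Y$. There $\Os=\emptyset$, and the walk $Y\leftrightarrow Z_2$ shows that no optimal set exists.
\end{example}

\begin{remark}
\citet{ssr} show that, for one treatment and sets containing $\bL$, \eqref{eq:rs} implies dominance for every treatment rule that depends on $\bL$. The set $\bC$ in Theorem \ref{thm:compare} contains $\bL$ if $\bG$ and $\bB$ do, and static interventions are particular rules. Hence their preorder coincides with $\preceq$, and Theorem \ref{thm:latent} also answers their open problem.
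\end{remark}

\subsection{Time dependent adjustment sets}\label{sec:time}

Now let all variables be observed, let $A_p$ be an ancestor of $Y$, and fix $\ba$. Write $\Ab_k=(A_0,\dots,A_k)$. Let $\bV_k$ be the set of non-descendants of $\{A_k,\dots,A_p\}$, and let $\Gs$ be $\cG$ without the edges out of $\A$.

We write time dependent sets cumulatively, as $\bZ=(\bZ_0\subset\dots\subset\bZ_p)$ with $\bZ_k\subset\bV_k\setminus\A$. The class $\cS$ of candidates consists of those that satisfy the sequential back-door criterion of \citet{pr},
\begin{equation}\label{eq:pr}
A_k\ort_{\Gs}Y\mid\bZ_k,\Ab_{k-1},\qquad k=0,\dots,p.
\end{equation}
This is the criterion by which \citet{rs} list the candidates in their Example 3. We do not treat the wider class of \citet{jpl}. Put $W_{-1}=1$ and $b_{p+1}=Y$, and for $0\le k\le p$ define
\[
\pi_k=P(A_k=a_k\mid\bZ_k,\Ab_{k-1}=\ab_{k-1}),\qquad
W_k=\frac{I(\Ab_k=\ab_k)}{\pi_0\cdots\pi_k},\qquad
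b_k=E(b_{k+1}\mid\bZ_k,\Ab_k=\ab_k).
\]
We write $W_k(\bZ)$ when the set needs to be shown. The non-parametric estimator of $E(Y_\ba)$ has asymptotic variance
\[
\sigma^2_{\ba,\bZ}(P)=\var\Big\{b_0+\sum_{k=0}^pW_k(b_{k+1}-b_k)\Big\}
\]
\citep[Section 3.2]{rs}. In this subsection, dominance and optimality refer to $\sigma^2_{\ba,\bZ}$.

Let $\bD=\an_{\Gs}(Y)$, and define
\[
\bF_k=\bV_k\cap\pa_{\Gs}(\bD\setminus\bV_k),\qquad \bO_k=\bF_0\cup\dots\cup\bF_k,\qquad \bO=(\bO_0,\dots,\bO_p).
\]
The set $\bF_k$ carries all the information about the outcome that is available before $A_k$. It plays a role similar to that of the sets retained by \citet{adenyo}. Nesting forces us to keep $\bO_k\setminus\bF_k$ as well, and these covariates may predict $A_k$.

To say when this matters, let
\[
\bK_k=\an_{\Gs}(\Ab_k\cup\bF_k)=\an_{\Gs}(\Ab_k)\cup(\bD\cap\bV_k).
\]
These sets increase with $k$. Let $\cH_k$ be obtained by moralizing the subgraph of $\Gs$ induced by $\bK_k$ and then deleting $A_0,\dots,A_{k-1}$.

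\begin{definition}
A set $\Gamma\subset\bV\setminus\A$ is \emph{omissible} if there is no $j$ for which $\cH_j$ has a path from $A_j$ to $\bF_j$ with all its vertices other than $A_j$ in $\Gamma$. An \emph{obstruction} is a path in some $\cH_k$ from $A_k$ to $\bO_k$ whose vertices other than $A_k$ form an omissible set.
\end{definition}

\begin{theorem}\label{thm:time}
\leavevmode
\begin{enumerate}
\item $\bO\in\cS$, and every optimal $\bG\in\cS$ satisfies $\bO_k\subset\bG_k$ for all $k$. The class $\cS$ has an optimal member if and only if $\bO$ is optimal.
\item If there is an obstruction, then $\cS$ has no optimal member.
\item If every vertex is an ancestor of $\A\cup\{Y\}$ and there is no obstruction, then $\bO$ is optimal.
\item If $p=1$, then in any DAG, $\cS$ has an optimal member if and only if
\begin{equation}\label{eq:two}
A_1\ort_\cG\bF_0\setminus\{\bF_1\cup\pa(A_0)\}\mid\bF_1\cup\pa(A_0)\cup\{A_0\}.
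\end{equation}
\item For $p=2$, deciding whether $\cS$ has an optimal member is coNP-complete among DAGs in which every vertex is an ancestor of $\A\cup\{Y\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:indep}
In any DAG and for any $p$, the class $\cS$ has an optimal member with $\bZ_0=\dots=\bZ_p$ if and only if $\bD\cap\bV_p\subset\bV_0$.
\end{corollary}

For the class $\cS$, Theorem \ref{thm:time} addresses Problem 2 of \citet{rs}, and Corollary \ref{cor:indep} solves their Problem 3. In their Example 3, $\bF_0=\{H\}$, $\bF_1=\{Q\}$ and $H\to A_1$. So \eqref{eq:two} fails, which confirms their numerical finding that no optimal set exists.

The next example shows that the hypothesis on ancestors in part 3 cannot be dropped. A covariate that causes nothing can make the three propensity scores cancel.

\begin{example}\label{ex:cancel}
Consider the DAG with edges
\[
A_0\to A_1\to R\to A_2\to Y,\quad H\to R\to Y,\quad H\to C_1\leftarrow U,\quad U_0\to A_0,\quad C_1\to A_1,\quad U_2\to A_2,
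\]
and with one more vertex $C_0$, whose parents are $U$, $U_0$ and $U_2$. Here $\bF_0=\bF_1=\{H\}$ and $\bF_2=\{R\}$. Every path in $\cH_2$ from $A_2$ to $H$ passes through $R$, so there is no obstruction. The set $\bB=(\{C_0\},\{C_0,C_1\},\{C_0,C_1,R\})$ belongs to $\cS$.

Take binary treatments and $\ba=(1,1,1)$. Let $H,U,U_0,U_2$ be independent, with $H$ and $U$ fair bits, $U_0$ a bit of mean $2/11$, and $U_2$ uniform on $\{1,2,3\}$. Put $C_1=HU$. Put $C_0=0$ if $U_0=1$ and $U+U_2\le2$, and $C_0=1$ otherwise. Let $A_0=U_0$ and $P(A_1=1\mid C_1)=(5+2C_1)/10$. Let $P(A_2=1\mid U_2)$ equal $1/20$, $2/20$ and $18/20$ for $U_2=1,2,3$. Let $R$ be constant and $Y$ an independent fair sign. For $\bB$ we find
\[
\pi_0=10^{-C_0},\qquad \pi_1=(5+2C_1)/10,\qquad \pi_2=10^{C_0}(7-2C_1)/100.
\]
Their product is the constant $7/200$, so $\sigma^2_{\ba,\bB}=200/7$. On the other hand, $P(\A=\ba\mid H)$ equals $7/220$ or $21/550$, so $\sigma^2_{\ba,\bO}=605/21>200/7$. By continuity, the inequality persists if $A_0$ differs from $U_0$ with small positive probability. Thus no optimal set exists.
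\end{example}

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:compare} and \ref{thm:latent} settle the comparison of time independent sets. The following questions remain.
\begin{enumerate}
\item We have no complete criterion for comparing two arbitrary time dependent sets. Example \ref{ex:cancel} shows that one must account for cancellation between the propensity scores of different treatments.
\item For three or more treatments, we have not characterized the existence of an optimal time dependent set when some vertices are not ancestors of $\A\cup\{Y\}$. Nor have we treated contrasts or hidden variables in the time dependent setting.
\item Our counterexamples have finite support, but a covariate may take more than two values. We do not know whether Theorem \ref{thm:compare} stays complete if all variables must be binary.
\end{enumerate}

\section{Appendix}

\subsection{Main proofs}

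We begin by restating \eqref{eq:c1} and \eqref{eq:c2}. Apply Lemma \ref{lem:moral} of Section \ref{sec:aux} to the adjustment sets $\bB\cap\bK(\bG)$ and $\bG\cap\bK(\bB)$. It shows that the two conditions are equivalent, respectively, to
\begin{align}
&\text{no path in $\cH[\bG]$ from $\A$ to $\bG$ avoids $\bB$},\label{eq:m1}\\
&\text{no path in $\cH[\bB]$ from $Y$ to $\bB$ avoids $\bG$}.\label{eq:m2}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The implication $4\Rightarrow1$ is two applications of the theorem of Rotnitzky and Smucler, and $1\Rightarrow2$ is trivial.

\medskip\noindent\textbf{Proof that $3\Rightarrow4$.}
Let $\bS$ be the set of vertices of $\bB$ reached from $\A$ in $\cH[\bG]$ by a path with no other vertex in $\bB$. Let $\bT$ be the set of vertices of $\bG$ reached from $Y$ in $\cH[\bB]$ by a path with no other vertex in $\bG$. Put $\bC=\bS\cup\bT\cup(\bG\cap\bB)$. Then $\bC\subset\bK(\bG)$, so $\cH[\bC\cup\bG]=\cH[\bG]$.

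A path from $\A$ in $\cH[\bG]$ that avoids $\bC$ also avoids $\bB$, since its first vertex in $\bB$ would be in $\bS$. By \eqref{eq:m1} it never meets $\bG$. It therefore never meets $Y$, because $\bG$ is an adjustment set. Hence $\bC$ is an adjustment set, and Lemma \ref{lem:moral} gives $\A\ort_\cG\bG\setminus\bC\mid\bC$.

Next, $\bC\setminus\bG=\bS\setminus\bG$. By \eqref{eq:m1}, each vertex of this set is joined to $\A$ in $\cH[\bG]$ by a path that avoids $\bG$. So it cannot be joined to $Y$ by such a path, and Lemma \ref{lem:moral} gives $Y\ort_\cG\bC\setminus\bG\mid\bG,\A$. Thus $(\bG,\bC)$ satisfies \eqref{eq:rs}. Exchanging $\A$ with $Y$ and $\bG$ with $\bB$ proves the same for $(\bC,\bB)$.

\medskip\noindent\textbf{Proof that 2 implies \eqref{eq:m1}.}
Fix $\ba$ with $c_\ba\ne0$. Suppose that a path $w_0,\dots,w_r$ in $\cH[\bG]$ from $\A$ to $\bG$ avoids $\bB$. Shorten it so that its interior avoids $\A\cup\bG$. It then avoids $Y$, because $\bG$ is an adjustment set.

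Choose a host $z_i\in\bK(\bG)$ of the edge $w_{i-1}w_i$. Choose a directed path $\delta_i$ from $z_i$ to $\A\cup\{Y\}\cup\bG$, stopped at its first vertex in this set. It does not end at $Y$. Otherwise $w_0,\dots,w_{i-1}$ and $\delta_i$ would join $\A$ to $Y$ in $\cH[\bG]$ while avoiding $\bG$.

Take the law $P_{\eta,\theta}$ built from these data in Section \ref{sec:laws}, and use the notation of Lemma \ref{lem:chain}. Under this law, \eqref{eq:var} reduces to $\sum_{\ba'}c_{\ba'}^2E\{1/\pi_{\ba'}(\bZ)\}$. Fix $\eta$ and let $\theta\to0$. The law of $\xi$ tends to $q$. For $\ba'\neq\ba$, the probability $P(\A=\ba'\mid\xi)$ is at least a positive constant times $\theta^p$. Hence, by \eqref{eq:joint}, for $\bZ=\bG$ and $\bZ=\bB$,
\[
\theta^{p+1}\sigma^2_{\Delta,\bZ}(P_{\eta,\theta})\longrightarrow\kappa^{-1}c_\ba^2\,N(\bZ),\qquad\text{where }N(\bZ)=E_q\{1/E_q(\rho_I\mid\bZ)\}.
\]
The set $\bB$ contains no $w_i$, so it is a function of $\mathbf{d}$. Jensen's inequality and parts (i) and (ii) of Lemma \ref{lem:chain} give
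\[
N(\bB)\le E_q\{1/E_q(\rho_I\mid\mathbf{d})\}\le2^r\eta/\varepsilon.
\]
The set $\bG$ records $\xi_r$ and every $d_i$ with $i\notin I$, so it determines the event $\Omega_I$. The Cauchy--Schwarz inequality and part (iv) give
\[
N(\bG)\ge q(\Omega_I)^2/E_q(\rho_I1_{\Omega_I})\ge\{(r+1)4^{r+1}\varepsilon\}^{-1}.
\]
So $N(\bG)/N(\bB)\to\infty$ as $\eta\to0$, which contradicts 2.

\medskip\noindent\textbf{Proof that 2 implies \eqref{eq:m2}.}
We use a parity construction of the kind familiar from the completeness of d-separation \citep{gvp}. Suppose that a path $Y=w_0,\dots,w_r$ in $\cH[\bB]$ ends in $\bB$ and avoids $\bG$. We may assume that its interior avoids $\bB$. Choose hosts $z_i$ and directed paths $\delta_i$ from $z_i$ to $\A\cup\{Y\}\cup\bB$, stopped at their first vertex in this set. As before, since $\bB$ is an adjustment set, no $w_i$ is a treatment and no $\delta_i$ ends in $\A$. No child of $Y$ is an ancestor of $\{Y\}\cup\bB$. Therefore $z_1=Y$, and $w_1$ is a parent of $Y$.

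For $i\ge1$, let $w_i$ record an independent fair bit $\xi_i$. For $i\ge2$, let $z_i$ compute $d_i=\xi_{i-1}+\xi_i\bmod2$, and let every vertex of $\delta_i$ other than $Y$ record it. Let $I$ be the set of $i\geq2$ for which $\delta_i$ ends at $Y$. Put
\[
Y=(-1)^{\xi_1+\sum_{i\in I}d_i}=(-1)^{\xi_r+\sum_{i\ge2,\,i\notin I}d_i}.
\]
The value of every other covariate is the list of what it records. The treatments are independent of each other and of everything else. The first expression for $Y$ shows that this law is in $\mathcal{M}(\cG)$, and the second shows that $Y$ is a function of $\bB$. The set $\bG$ is a function of the $d_i$. Flipping all the bits fixes the $d_i$ and changes the sign of $Y$, so $Y$ is independent of $\bG$. By \eqref{eq:var},
\[
\sigma^2_{\Delta,\bB}=\Big(\sum_{\ba'}c_{\ba'}\Big)^2\qquad\text{and}\qquad\sigma^2_{\Delta,\bG}\ge c_\ba^2/P(\A=\ba).
\]
Letting $P(\A=\ba)\to0$ contradicts 2.
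\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:latent}]
\textbf{Part 1.}
Since $\cZ$ is not empty, every path from $Y$ to $\A$ in $\cH[\bL]=\cH[\Ol]$ meets $\bR$. It first does so in $\Ol$, so $\Ol\in\cZ$. Composition gives $\A\ort_\cG\Os\setminus\Ol\mid\Ol$, and this separation also holds in the subgraph $\Gb$. Composition and weak union in $\Gb$ then give $\Os\in\cZ$. By Lemma \ref{lem:moral},
\begin{equation}\label{eq:star}
\text{no path in $\cH[\Os]$ from $\A$ to $\Os$ avoids $\Ol$.}
\end{equation}

We claim that \eqref{eq:m1} holds for $\bG=\Os$ and every $\bB\in\cZ$. Suppose that a path in $\cH[\Os]$ from $\A$ to $\Os$ avoids $\bB$, and stop it at its first vertex $o\in\Os$. By \eqref{eq:star}, $o\in\Ol$. Also $o\notin\bL$, because $\bL\subset\bB$. A host outside $\bK(\bL)$ of one of its edges would have a directed path to $\Os$ lying outside $\bK(\bL)\supset\Ol$, contrary to \eqref{eq:star}. So the path lies in $\cH[\bL]$. By the definition of $\Ol$, it can be continued from $o$ to $Y$ through vertices outside $\bR$. This joins $\A$ to $Y$ in $\cH[\bL]\subset\cH[\bB]$ while avoiding $\bB$, a contradiction.

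Condition \eqref{eq:c2} is empty when $\bB\subset\bG$. Hence $\Os\preceq\bB$ for every $\bB\in\cZ$ contained in $\Os$, and in particular $\Os\preceq\Ol$. Now let $\bG\in\cZ$ and $\bG\preceq\Os$. Then $\bG\preceq\Ol$. Since $\Ol\subset\bK(\bL)\subset\bK(\bG)$, condition \eqref{eq:c1} reads $\A\ort_\cG\bG\setminus\Ol\mid\Ol$. So $\bG\subset\Os$, and therefore $\Os\preceq\bG$.

\medskip\noindent\textbf{Part 2.}
By part 1 and the claim, no optimal set exists if and only if \eqref{eq:m2} fails for $\bG=\Os$ and some $\bB\in\cZ$.

Given a walk as in the statement, choose $\bB\in\cZ$ containing its vertices in $\bR$. Each vertex of the walk is an ancestor of a collider or of an endpoint, so it lies in $\bK(\bB)$. Deleting the colliders leaves a walk in $\cH[\bB]$ from $Y$ to $\bB$ that avoids $\Os$. Thus \eqref{eq:m2} fails.

Conversely, suppose that a path violates \eqref{eq:m2}. Let $u\notin\Os$ be its first vertex in $\bR$, and put $\bB'=\bR\cap\bK(\bB)\in\cZ$. The set $\bB'\setminus\{u\}$ does not separate $Y$ from $u$ in $\cH[\bB']=\cH[\bB]$. So some walk in $\Gb$ from $Y$ to $\A\cup\{u\}$ is open given $\bB'\setminus\{u\}$. It visits $u$, since otherwise it would be open given the adjustment set $\bB'$. It lies in $\bK(\bB)$, so its non-colliders before the first visit to $u$ are outside $\bR$. Stop it at its first vertex in $\bR\setminus\Os$. Its vertices in $\bR$ lie in $\bB'$, so it has all the required properties.

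\medskip\noindent\textbf{Part 3.}
A set $\bB\in\cZ$ that violates \eqref{eq:c2} with $\bG=\Os$ certifies non-existence. So the problem is in coNP. The following reduction adapts the idea of paths avoiding forbidden pairs \citep{gmo}.

Take a formula in conjunctive normal form, with variables $1,\dots,n$ and clauses $1,\dots,m$. The observed vertices are $A$, $Y$, $Q$, $U$, two vertices $X_i^+$ and $X_i^-$ for each variable, and one vertex for each occurrence of a literal in a clause. The occurrences in clause $j$ form layer $j$. Layer $0$ is $\{Y\}$ and layer $m+1$ is $\{U\}$. The vertices denoted by $\leftrightarrow$ are hidden. The edges are as follows.
\begin{itemize}
\item $A\to Y$ and $A\leftrightarrow Q\to U$.
\item $Q\leftrightarrow X_i^+\leftrightarrow X_i^-\leftrightarrow Y$ for every $i$.
\item An arrow from $X_i^+$ to each positive occurrence of variable $i$, and from $X_i^-$ to each negative one.
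\item $V\leftrightarrow W$ whenever $V$ and $W$ are in consecutive layers.
\end{itemize}
Then $\Ol=\emptyset$ and $\bR\setminus\Os=\{Q,U\}$. The only bidirected paths from $A$ to $Y$ are $A\leftrightarrow Q\leftrightarrow X_i^+\leftrightarrow X_i^-\leftrightarrow Y$. Hence $\bX$ is extendable if and only if there is no $i$ for which $Q$, $X_i^+$ and $X_i^-$ all lie in $\bK(\bX)$.

In a walk as in part 2, every observed interior vertex is a collider in $\Os$. So the walk uses only bidirected steps. If it ends at $Q$, it contains $Q,X_i^+,X_i^-$ for some $i$, and these are not extendable. If it ends at $U$, it meets every layer, and $Q$ is an ancestor of its endpoint. Extendability then forces its literals to be consistent, so the formula is satisfiable. Conversely, given a satisfying assignment, a path from $Y$ to $U$ through one true literal of each clause has the required properties. Thus an optimal set exists if and only if the formula is unsatisfiable.
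\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
We use Lemmas \ref{lem:seq}--\ref{lem:weights}. Directly from the definitions,
\begin{equation}\label{eq:front}
\bF_k\cap\bV_j\subset\bF_j\qquad\text{and}\qquad\bO_k\subset\bO_j\cup(\bD\setminus\bV_j)\qquad\text{for }j\le k.
\end{equation}
Lemma \ref{lem:seq} gives $\bO\in\cS$. Consider the following condition on $\bZ\in\cS$:
\begin{equation}\label{eq:good}
A_j\ort_{\Gs}\bO_j\setminus\bZ_j\mid\bZ_j,\Ab_{j-1},\qquad j=0,\dots,p.
\end{equation}
It holds trivially for $\bZ=\bO$. By \eqref{eq:front} and Lemma \ref{lem:seq}, it implies \eqref{eq:prX} with $\bX=\bO_k$ for every $k$. Lemmas \ref{lem:identity} and \ref{lem:weights} then show that \emph{$\bO$ dominates every $\bZ\in\cS$ that satisfies \eqref{eq:good}.}

\medskip\noindent\textbf{Part 1.}
Let $\bG\in\cS$, and suppose that some $o\in\bF_k$ is not in $\bG_k$. Let $o$ be a fair sign, copied to $Y$ along a directed path through $\bD\setminus\bV_k$. Let all other covariates be constant. Let the treatments be independent of everything, with $P(A_j=a_j)=1/2$. Then $\bG$ and $\bO$ have the same weights. The last sum in \eqref{eq:identity} is zero for $\bO$. It is positive for $\bG$, because $b_k^*=o$ and $b_k=0$. So an optimal $\bG$ satisfies $\bF_k\subset\bG_k$, and hence $\bO_k\subset\bG_k$, for all $k$. It then satisfies \eqref{eq:good}, so $\bO$ is optimal too.

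\medskip\noindent\textbf{Part 2.}
Let $A_k=w_0,w_1,\dots,w_r$ be an obstruction. Put $\Gamma=\{w_1,\dots,w_r\}$ and $\bB_j=\bK_j\setminus(\Gamma\cup\A)$. Since $\Gamma$ is omissible, Lemma \ref{lem:seq} gives $\bB\in\cS$.

Choose hosts $z_i\in\bK_k$ and directed paths $\delta_i$ in $\Gs$ from $z_i$ to $\bF_k\cup\Ab_k$. Here $z_1=A_k$, since $A_k$ has no children in $\Gs$. Take the law $P_{\eta,1/2}$ of Section \ref{sec:laws}. Under it, $\xi$ has law $q$, the treatments affect nothing, and $\sigma^2_{\ba,\bZ}=E W_p^2=2^{p-k}EW_k^2$. Below, $C$ denotes constants that depend only on $r$ and $p$.

Let $I_j'$ be the set of $i\in I_j$ for which $\delta_i$ meets $\bB_j$, and let $I_j''=I_j\setminus I_j'$. Then $\bB_j$ determines $d_i$ for $i\in I_j'$. For $i\in I_j''$, all covariates on $\delta_i$ lie in $\Gamma$, so $\bB_j$ does not record $d_i$. Nor does $\bB_j$ record any $\xi_i$. Hence, for $j\le k$, both $\bB_j$ and $P(\Ab_{j-1}=\ab_{j-1}\mid\xi)$ are functions of $(d_i:i\notin I_j'')$. Conditioning on these variables and using parts (ii) and (iii) of Lemma \ref{lem:chain}, we find that the propensity scores of $\bB$ satisfy
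\[
\pi_j\ge C^{-1}\prod_{i\in I_j'}h_i\quad(j<k),\qquad\qquad \pi_k\ge C^{-1}\frac{\varepsilon}{\eta}\prod_{i\in I_k'}h_i.
\]
Also $P(\Ab_{k-1}=\ab_{k-1}\mid\xi)\le\prod_{j<k}\prod_{i\in I_j'}h_i$. Therefore, by part (i),
\[
EW_k(\bB)^2=E\left\{\frac{I(\Ab_{k-1}=\ab_{k-1})}{(\pi_0\cdots\pi_{k-1})^2\,\pi_k}\right\}\le C\frac{\eta}{\varepsilon}\,E\prod_{i=1}^rh_i^{-1}\le C\frac{\eta}{\varepsilon}.
\]
On the other hand, $\bO_k$ determines $\Omega_I$, so \eqref{eq:ipw} gives $E\{W_k(\bO)1_{\Omega_I}\}=q(\Omega_I)$. By the Cauchy--Schwarz inequality and part (iv),
\[
EW_k(\bO)^2\ge\frac{q(\Omega_I)^2}{P(\Omega_I,\Ab_k=\ab_k)}\ge\frac{q(\Omega_I)^2}{E_q(\rho_I1_{\Omega_I})}\ge\frac1{C\varepsilon}.
\]
For small $\eta$ we get $\sigma^2_{\ba,\bO}>\sigma^2_{\ba,\bB}$. By part 1, no optimal set exists.

\medskip\noindent\textbf{Part 3.}
Suppose that some $\bB\in\cS$ violates \eqref{eq:good} at time $k$. We construct an obstruction. In the moral graph of the subgraph of $\Gs$ induced by $\bK_k\cup\an_{\Gs}(\bB_k)$, there is a path from some $o\in\bO_k$ to $A_k$ that avoids $\bB_k\cup\Ab_{k-1}$. By Lemma \ref{lem:seq} it also avoids $\bF_k$. Follow it from $o$ for as long as its edges belong to $\cH_k$. If we reach $A_k$, let $\gamma$ be the whole path.

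Otherwise we stop at a vertex $x\in\bK_k$, and the next edge has a host $z\in\bV_k\setminus\bK_k$, which is a child of $x$. We have $z\notin\bD$, because $\bD\cap\bV_k\subset\bK_k$. By hypothesis, there is a directed path in $\Gs$ from $z$ to some treatment $A_l$. This path avoids the ancestral sets $\bK_k$ and $\bD$, so $l>k$. Let $\gamma$ consist of the segment from $o$ to $x$ followed by this directed path. It is a path in $\cH_l$ between $\bO_l$ and $A_l$.

In either case, let $\Gamma$ be the set of covariates on $\gamma$. For $j\le k$, the set $\Gamma\cap\bK_j$ is disjoint from $\bB_j$. So by Lemma \ref{lem:seq}, no path through $\Gamma$ joins $A_j$ to $\bF_j$ in $\cH_j$. For $j>k$, \eqref{eq:front} gives $\Gamma\cap\bF_j\subset\Gamma\cap\bF_k=\emptyset$. Thus $\gamma$ is an obstruction. Hence, if there is none, every $\bB\in\cS$ satisfies \eqref{eq:good}, and $\bO$ is optimal.

\medskip\noindent\textbf{Part 4.}
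Condition \eqref{eq:two} says that no path in $\cH_1$ from $A_1$ to $\bF_0$ avoids $\bF_1\cup\pa(A_0)$. Such a path is an obstruction, because the neighbors of $A_0$ in $\cH_0$ are its parents. So \eqref{eq:two} is necessary.

Now assume \eqref{eq:two}, and let $\bB\in\cS$. Put $\bS=\bB_0\cap\bK_0$ and $\bB'=(\bS,\bS\cup\bF_1)$. By Lemma \ref{lem:seq}, $\bB'\in\cS$. We claim that $\bB'$ satisfies \eqref{eq:good}. For $j=0$ this is Lemma \ref{lem:seq}.

If it fails for $j=1$, some path in $\cH_1$ from $A_1$ to $\bF_0$ avoids $\bS\cup\bF_1$. Stop it at its first vertex $o\in\bF_0$. By \eqref{eq:two} it meets $\pa(A_0)$. Let $x$ be its last vertex in that set, and consider the segment from $x$ to $o$. Suppose that an edge of this segment had a host in $\bK_1\setminus(\bK_0\cup\bD)$. That host would have a directed path to $A_1$ avoiding $\bK_0\cup\bD$. Together with the part of the segment nearer to $o$, this would contradict \eqref{eq:two}. So all hosts lie in $\bK_0\cup\bD$.

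Now move along the segment, starting at $x\in\bK_0$. If the current vertex is in $\bK_0$ and is not $o$, then it is in $\bV_0\setminus\bF_0$. So it has no child in $\bD\setminus\bK_0=\bD\setminus\bV_0$. The host of the next edge, and with it the next vertex, must therefore be in $\bK_0$. Thus the segment lies in $\cH_0$. It joins a parent of $A_0$ to $\bF_0$ and avoids $\bS$, contrary to Lemma \ref{lem:seq}. This proves the claim.

By \eqref{eq:front} and Lemma \ref{lem:seq}, both $\bB$ and $\bB'$ satisfy \eqref{eq:prX} with $k=1$ and $\bX=\bS\cup\bF_1$. Apply Lemma \ref{lem:weights} with this set, and then with $\bX=\bO_1$. We obtain
\[
E\{W_1(\bB)^2u_1\}\ge E\{W_1(\bB')^2u_1\}\ge E\{W_1(\bO)^2u_1\}.
\]
The same lemma with $k=0$ and $\bX=\bF_0$ gives $E\{W_0(\bB)^2u_0\}\ge E\{W_0(\bO)^2u_0\}$. By Lemma \ref{lem:identity}, $\bO$ dominates $\bB$.

\medskip\noindent\textbf{Part 5.}
By parts 2 and 3, the problem asks whether there is no obstruction, so it is in coNP. The reduction follows the idea that \citet{bienstock} used for induced paths.

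Take a formula with clauses $1,\dots,m$, none of which contains complementary literals. Build an undirected graph $J$ as follows. Each occurrence $\ell$ of a literal in clause $j$ gives two vertices $\ell^+$ and $\ell^-$ in layer $j$. Layer $0$ consists of a plus vertex $o$ and a minus vertex $x$. Layer $m+1$ consists of a plus vertex $y^+$ and a minus vertex $y^-$. Join
\begin{itemize}
\item vertices of equal sign in consecutive layers;
\item vertices of opposite sign that come from different occurrences in the same clause;
\item all pairs of vertices that come from complementary literals.
\end{itemize}
We claim that the formula is satisfiable if and only if $J$ has two disjoint paths from $\{o,x\}$ to $\{y^+,y^-\}$ with no edge between them. A choice of one true literal in each clause gives such paths.

Conversely, take such paths. Their first steps go to $\ell_1^+$ and $\ell_1^-$ for a single occurrence $\ell_1$. Suppose that they begin $o,\ell_1^+,\dots,\ell_j^+$ and $x,\ell_1^-,\dots,\ell_j^-$. The first path cannot continue to a complementary literal, which is adjacent to $\ell_j^-$. It cannot continue to a minus vertex of layer $j$, or to an unused plus vertex of layer $j-1$, since these are adjacent to the predecessor of $\ell_j^-$. So it continues to a plus vertex of layer $j+1$. Likewise the second path continues to a minus vertex of that layer. If $j<m$, the two vertices come from the same occurrence, since they are not adjacent. This selects one literal from each clause. No two are complementary, since there is no edge between the paths. The claim follows.

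Define a DAG on the vertices of $J$, the vertices $A_0,A_1,A_2,R,T,Y$, and a vertex $M_e$ for each edge $e$ of $J$. The parents of $M_e$ are the endpoints of $e$. The other edges are
\[
A_0\to A_1\to R\to A_2\to Y,\quad o\to R\to Y,\quad M_e\to Y,\quad A_0\leftarrow x\to A_2,\quad y^+\to T\leftarrow y^-,\quad T\to A_1.
\]
Every vertex is an ancestor of $Y$. With $\mathbf{M}=\{M_e\}$, we have $\bF_0=\bF_1=\mathbf{M}\cup\{o\}$ and $\bF_2=\mathbf{M}\cup\{R\}$. An obstruction in $\cH_k$ avoids $\bF_k$. So it lies in $\cH_2$ and runs from $A_2$ through $x$ to $o$.

On the vertices of $J$, the graph $\cH_0$ induces $J$, and $\cH_2$ induces $J$ with the extra edge $y^+y^-$. A visit to $T$ can be replaced by this edge. The only neighbor of $A_0$ in $\cH_0$ is $x$, and the only neighbor of $A_1$ in $\cH_1$ is $T$. Hence an obstruction exists if and only if some path from $x$ to $o$ in $J+y^+y^-$ has a vertex set that contains no path of $J$ from $x$ to $o$. Such a path consists of the edge $y^+y^-$ and two paths as in the claim, and conversely. So an optimal set exists if and only if the formula is unsatisfiable.
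\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
If such an optimal set exists, part 1 of Theorem \ref{thm:time} gives $\bF_p\subset\bV_0$. Then $\bD\cap\bV_p=\an_{\Gs}(\bF_p)\subset\bV_0$. Conversely, if $\bD\cap\bV_p\subset\bV_0$, then $\bO_k=\bF_k=\bF_0$ for all $k$. By Lemma \ref{lem:seq}, every member of $\cS$ satisfies \eqref{eq:good}, so $\bO$ is optimal.
\end{proof}

\subsection{Auxiliary results}\label{sec:aux}

\subsubsection{Separation in moral graphs}

\begin{lemma}\label{lem:moral}
Let $\bZ$ be an adjustment set and let $\bU\cap\forb=\emptyset$. Then $\A\ort_\cG\bU\setminus\bZ\mid\bZ$ if and only if no path in $\cH[\bZ\cup\bU]$ from $\A$ to $\bU$ avoids $\bZ$. Also, $Y\ort_\cG\bU\setminus\bZ\mid\bZ,\A$ if and only if no path in $\cH[\bZ\cup\bU]$ from $Y$ to $\bU$ avoids $\bZ$.
\end{lemma}

\begin{proof}
No treatment descends from $\cn$. Otherwise $\Gb$ would contain a path $A_j\leftarrow\dots\leftarrow V\to\dots\to Y$ inside $\forb$, which $\bZ$ could not block. So $\an(\A\cup\bZ\cup\bU)$ misses $\cn$, and the first d-separation means the same in $\cG$ and $\Gb$. So does the second, because it conditions on $\A$.

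Work in $\Gb$, where $\A\ort Y\mid\bZ$. By composition, the first d-separation implies $\A\ort(\bU\setminus\bZ)\cup\{Y\}\mid\bZ$. By contraction, the second implies $Y\ort(\bU\setminus\bZ)\cup\A\mid\bZ$. These are separations in $\cH[\bZ\cup\bU]$, and they give the path conditions. The converses hold because the moral graph relevant to each d-separation is a subgraph of $\cH[\bZ\cup\bU]$.
\end{proof}

\subsubsection{A family of unfavorable laws}\label{sec:laws}

Let $r\ge1$ and $0<\eta\le1/2$. Put $\eta_i=\eta^{2^{r-i}}$ for $0\le i\le r$, and $\varepsilon=\eta_0^2$. Under the reference law $q$, the bits $\xi=(\xi_0,\dots,\xi_r)$ are independent, with $q(\xi_i=0)=\eta_i$. Put $h_0=\varepsilon^{\xi_0}$, and for $1\le i\le r$ put
\[
d_i=I(\xi_{i-1}=0,\ \xi_i=1),\qquad h_i=\eta_{i-1}^{d_i}.
\]
Write $\mathbf{d}=(d_1,\dots,d_r)$. For $I\subset\{1,\dots,r\}$, let $\rho_I=h_0\prod_{i\in I}h_i$. Let $\Omega_I$ be the event that $\xi_r=1$ and $d_i=0$ for all $i\notin I$.

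\begin{lemma}\label{lem:chain}
For every $I\subset\{1,\dots,r\}$:
\begin{enumerate}
\item[(i)] $E_q\prod_{i=1}^rh_i^{-1}\le2^r$;
\item[(ii)] $E_q(h_0\mid\mathbf{d})\ge\varepsilon/\eta$;
\item[(iii)] $E_q\big(\prod_{i\in I}h_i\mid d_i,\ i\notin I\big)\ge2^{-r-1}$;
\item[(iv)] $q(\Omega_I)^2/E_q(\rho_I1_{\Omega_I})\ge\{(r+1)4^{r+1}\varepsilon\}^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $h_i^{-1}\le\eta_{i-1}^{\xi_{i-1}-1}$. These bounds are independent, and each has mean at most $2$.

(ii) Changing an initial maximal run of ones in $\xi$ to zeros does not change $\mathbf{d}$. So each possible value of $\mathbf{d}$ arises from a configuration with $\xi_0=0$. Every configuration has probability at least $\eta_0\cdots\eta_r=\varepsilon/\eta$.

(iii) If $d_i=1$, change the maximal run of zeros ending at $\xi_{i-1}$ to ones. This sets $d_i$ to $0$, changes no other coordinate of $\mathbf{d}$, and does not decrease the probability. So some most probable configuration in the conditioning event has $d_i=0$ for all $i\in I$. There are at most $2^{r+1}$ configurations in that event.

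(iv) The configuration of all ones is in $\Omega_I$, so $q(\Omega_I)\ge2^{-r-1}$. Split $\Omega_I$ according to the first $i$ with $\xi_i=1$. If $i=0$, then $\rho_I\le\varepsilon$. If $i\ge1$, then $d_i=1$, so $i\in I$ and $\rho_I\le\eta_{i-1}$. This case contributes at most $\eta_0\cdots\eta_{i-1}\cdot\eta_{i-1}=\varepsilon$. Hence $E_q(\rho_I1_{\Omega_I})\le(r+1)\varepsilon$.
\end{proof}

We now place these variables on the graph. Take a path $w_0,\dots,w_r$ in the moral graph of a subgraph of $\cG$, with $w_0\in\A$ and no other vertex in $\A\cup\{Y\}$. Let $z_i$ be a host of $w_{i-1}w_i$. Let $\delta_i$ be a directed path from $z_i$ that avoids $Y$ and in which only the last vertex may be a treatment. Let $I_j$ be the set of $i$ for which $\delta_i$ ends at $A_j$, and put $I=\bigcup_jI_j$. For a given $\ba$ and $0<\theta\le1/2$, define $P_{\eta,\theta}$ as follows.
\begin{itemize}
\item For $i\ge1$, the vertex $w_i$ draws $\xi_i$ independently from its reference law and records it.
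\item The vertex $z_1$ draws $\xi_0$ but does not record it. It uses the reference law, with one exception. If $z_1$ is not a treatment, then it is a child of $w_0$. In that case, when $w_0$ takes its value in $\ba$, the reference law is reweighted by $h_0/E_qh_0$.
\item The vertex $z_i$ computes $d_i$, and every non-treatment vertex of $\delta_i$ records it.
\item The treatment $A_j$ equals $a_j$ with probability $\theta\prod_{i\in I_j}h_i$, multiplied by $h_0$ if $A_j=z_1$. Otherwise it is uniform on its other values.
\item $Y$ is an independent fair sign. The value of every remaining vertex is the list, possibly empty, of what it records.
\end{itemize}
Each vertex is a function of its parents and of its own independent noise, so $P_{\eta,\theta}\in\mathcal{M}(\cG)$. The law has finite support, every covariate is a function of $\xi$, and every treatment value has positive probability given $\xi$. Multiplying the conditional probabilities gives
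\begin{equation}\label{eq:joint}
P_{\eta,\theta}(\A=\ba,\ \xi=x)=\kappa\,\theta^{p+1}q(x)\rho_I(x),
\end{equation}
where $\kappa=1$ if $z_1$ is a treatment and $\kappa=1/E_qh_0$ otherwise.

\subsubsection{Time dependent sets}

\begin{lemma}\label{lem:seq}
Let $\bZ_k\subset\bV_k\setminus\A$. Condition \eqref{eq:pr} at time $k$ is equivalent to
\begin{equation}\label{eq:S}
A_k\ort_{\Gs}\bF_k\setminus\bZ_k\mid\bZ_k,\Ab_{k-1}.
\end{equation}
It implies that $A_k\ort_{\Gs}\bD\setminus\bV_k\mid\bZ_k,\Ab_{k-1}$. It also implies that no path in $\cH_k$ from $A_k$ to $\bF_k$ avoids $\bZ_k$, and it is equivalent to this if $\bZ_k\subset\bK_k$.
\end{lemma}

\begin{proof}
The set $\bV_k\cup\{A_k\}$ is ancestral and contains the conditioning set. So an open walk from $A_k$ that leaves it is directed from then on. If the walk ends in $\bD\setminus\bV_k$, it leaves from a vertex of $\bF_k\setminus\bZ_k$. Conversely, an open walk to $\bF_k\setminus\bZ_k$ can be continued to $Y$ through $\bD\setminus\bV_k$. This proves the first two statements. The last follows from the moral graph description of \eqref{eq:S}.
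\end{proof}

Put $b^*_{p+1}=Y$. Recursively, let $b_k^*$ and $u_k$ be the conditional mean and variance of $b_{k+1}^*$ given $\bV_k\setminus\A$ and $\Ab_k=\ab_k$. They do not depend on the adjustment set. Both are functions of $\bF_k$ alone. This follows by backward induction from \eqref{eq:front}, since the parents of a vertex in $\bD\setminus\bV_k$ lie in $\bD\setminus\bV_k$, in $\bF_k$ or in $\A$.

\begin{lemma}\label{lem:identity}
For every $\bZ\in\cS$,
\begin{equation}\label{eq:identity}
\sigma^2_{\ba,\bZ}=\var(b_0^*)+\sum_{k=0}^pE(W_k^2u_k)+\sum_{k=0}^pE\big\{W_{k-1}^2(\pi_k^{-1}-1)(b_k^*-b_k)^2\big\}.
\end{equation}
The last sum is non-negative, and it vanishes for $\bZ=\bO$.
\end{lemma}

\begin{proof}
The separation \eqref{eq:S} also holds in $\cG$. Indeed, the edges out of $\Ab_{k-1}$ leave conditioned vertices, and the other deleted edges lie outside $\bV_k\cup\{A_k\}$. So $A_k$ is independent of $\bF_k$ given $(\bZ_k,\Ab_{k-1})$. Backward induction now gives
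\begin{equation}\label{eq:bk}
b_k=E(b_{k+1}^*\mid\bZ_k,\Ab_k=\ab_k)=E(b_k^*\mid\bZ_k,\Ab_k=\ab_k)=E(b_k^*\mid\bZ_k,\Ab_{k-1}=\ab_{k-1}).
\end{equation}
In particular $Eb_0=Eb_0^*$, and $b_k=b_k^*$ if $\bF_k\subset\bZ_k$.

The terms in the definition of $\sigma^2_{\ba,\bZ}$ are uncorrelated. Hence
\[
\sigma^2_{\ba,\bZ}=\var(b_0)+\sum_{k=0}^pE\{W_k^2(b_{k+1}^2-b_k^2)\}.
\]
Replacing $b$ by $b^*$ on the right gives the first two terms of \eqref{eq:identity}. The difference between the two expressions is $\sum_kE\{(W_k^2-W_{k-1}^2)(b_k^{*2}-b_k^2)\}$. By the conditional independence above, $W_k^2$ may be replaced here by $W_{k-1}^2/\pi_k$. Then \eqref{eq:bk} turns the difference into the last sum of \eqref{eq:identity}.
\end{proof}

We use the theorem of \citet{pr} in the following form, obtained by taking as the outcome a new child of $\bX$ and $A_k$. If $\bX\subset\bV_k\setminus\A$ and
\begin{equation}\label{eq:prX}
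A_j\ort_{\Gs}\bX\setminus\bZ_j\mid\bZ_j,\Ab_{j-1},\qquad j=0,\dots,k,
\end{equation}
then for every bounded $f$,
\begin{equation}\label{eq:ipw}
E\{W_k(\bZ)f(\bX)\}=E\{f(\bX)\mid\mathrm{do}(\ba)\}.
\end{equation}

\begin{lemma}\label{lem:weights}
Suppose that $\bZ,\bZ'\in\cS$ both satisfy \eqref{eq:prX}, where $\bF_k\cup\bZ_k'\subset\bX\subset\bV_k\setminus\A$. Then $E\{W_k(\bZ)^2u_k\}\ge E\{W_k(\bZ')^2u_k\}$.
\end{lemma}

\begin{proof}
Both weights vanish unless $\Ab_k=\ab_k$, both satisfy \eqref{eq:ipw}, and $W_k(\bZ')$ is a function of $(\bX,\Ab_k)$. Therefore $W_k(\bZ')=E\{W_k(\bZ)\mid\bX,\Ab_k\}$. Since $u_k$ is a non-negative function of $\bX$, Jensen's inequality gives the result.
\end{proof}

\end{document}
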